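# Noise from two-level fluctuators at arbitrary phonon coupling, with a proven relative error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing expressions for the noise of a two-level fluctuator in a phonon bath rely on Born–Markov approximations of unknown accuracy. We derive a closed-form spectral density for the full biased spin–boson model with a cubic bath. It is positive and satisfies the fluctuation–dissipation theorem exactly. We prove that it matches the exact spectrum, frequency by frequency, with a relative error of order $\eta=J_0\omega_D\Delta[1+\ln(\omega_D/T)]$. Here $J_0$ is the coupling parameter, $\omega_D$ the Debye frequency, and $\Delta$ the tunneling amplitude. The bound holds for small $\eta$ at any fixed coupling strength, for frequencies and splittings up to any fixed multiple of the temperature $T$. It carries an explicit extra factor for nearly symmetric fluctuators below resonance. The result shows that the spectator-qubit formula misses a leading-order interference term. For an ensemble of fluctuators, we establish the $1/f$ to $1/f^2$ crossover in the exact model and locate the spectral minimum at a frequency proportional to $T^{5/3}$.

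## I. Introduction

Defects that tunnel between two configurations are a leading candidate for the origin of charge noise in superconducting circuits [1]. A qubit senses these two-level fluctuators (TLFs) through their spectral density: positive frequencies relax it, negative frequencies excite it, and low frequencies dephase it [2]. Most TLFs are far from resonance with a given qubit transition. The spectrum is therefore needed away from its peaks, where it is small and only the *relative* error of an approximation matters.

Bloch–Redfield theory describes each TLF by three Lorentzians [3,4]. You, Clerk, and Koch showed that this line shape violates the fluctuation–dissipation theorem, and used a spectator qubit to obtain one that obeys it [5]. Their calculation omits the longitudinal TLF–bath coupling and has no error estimate. Later work has corrected the quantum regression theorem so that it respects thermal equilibrium [6], and has gone beyond it in a variational polaron frame [7]. To our knowledge, these treatments do not bound the terms they discard.

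Rigorous results are available in the time domain. At weak coupling, they bound the absolute error of master equations, in some cases uniformly in time [8–10]. At arbitrary coupling and small tunneling, Könenberg, Merkli, and Song proved return to equilibrium [11], and Könenberg and Merkli obtained a resonance expansion at fixed bias with an $O(1/t)$ remainder [12]. These bounds are not integrable in time, so they do not determine the spectrum at a given frequency.

Here we obtain an explicit spectrum for the full model and prove a pointwise bound on its relative error. We are not aware of an earlier bound of this kind. It covers the peaks and the regions between them. It is also uniform as the tunneling amplitude and the splitting tend to zero, which allows an ensemble average. The method combines the polaron transformation [13,14] with a generalized Langevin equation [15], whose kernel and force we control by a convergent cluster expansion.

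Section II introduces the model, and Sec. III identifies the process missing from the spectator-qubit result. The new spectral density and its error bound, Eqs. (20) and (22), are derived in Sec. IV and applied to an ensemble in Sec. V. Section VI summarizes the results and their limitations. The appendices prove the estimates used in the main text.

## II. Two-level fluctuator coupled to a phonon bath

With $\hbar=k_B=1$, a TLF with bias $\varepsilon\ge0$ and tunneling amplitude $\Delta>0$ is described by

$$H=-\tfrac12(\varepsilon\Sigma_z+\Delta\Sigma_x)+\Sigma_z\sum_k(g_ka_k+g_k^*a_k^\dagger)+H_B, \tag{1}$$

where the $\Sigma_\mu$ are Pauli operators and $H_B=\sum_k\nu_ka_k^\dagger a_k$. As in Ref. [5], the bath spectral function $\sum_k|g_k|^2\delta(\omega-\nu_k)$ is

$$J(\omega)=J_0\,\omega^3e^{-\omega^2/2\omega_D^2}, \tag{2}$$

which we extend to negative frequencies as an odd function. We seek the equilibrium dipole spectrum

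$$s(\omega)=\int dt\,e^{i\omega t}\big[\langle\Sigma_z(t)\Sigma_z(0)\rangle-\langle\Sigma_z\rangle^2\big]. \tag{3}$$

The polaron transformation $e^{-i\Sigma_z\Phi/2}$, with $\Phi=2i\sum_k(g_k^*a_k^\dagger-g_ka_k)/\nu_k$, leaves $\Sigma_z$ unchanged. Up to a constant, it turns $H$ into $H_S+H_B+V$, where

$$H_S=-\tfrac12(\varepsilon\Sigma_z+\Delta_r\Sigma_x),\qquad V=-\tfrac12(\xi_x\Sigma_x+\xi_y\Sigma_y), \tag{4}$$

$$\xi_x=\Delta\cos\Phi-\Delta_r,\qquad \xi_y=\Delta\sin\Phi,\qquad \Delta_r=\Delta e^{-\varphi(0)/2}. \tag{5}$$

The free-bath correlation function $\varphi(t)=\langle\Phi(t)\Phi(0)\rangle_B$ has the Fourier transform

$$\tilde\varphi(\omega)=\frac{8\pi J(\omega)}{\omega^2(1-e^{-\omega/T})}>0. \tag{6}$$

The fields $\xi_x$ and $\xi_y$ have zero mean and no cross-correlation. Their autocorrelations are

$$c_x(t)=\Delta_r^2[\cosh\varphi(t)-1],\qquad c_y(t)=\Delta_r^2\sinh\varphi(t). \tag{7}$$

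The Fourier transforms $G_x(\omega)$ and $G_y(\omega)$ of these functions describe the exchange of even and odd numbers of phonons. Both are positive and obey $G_\mu(-\omega)=e^{-\omega/T}G_\mu(\omega)$.

We define $\omega_t=(\varepsilon^2+\Delta_r^2)^{1/2}$, $\sin\theta=\Delta_r/\omega_t$ with $0<\theta\le\pi/2$, and $p_\pm=(1+e^{\mp\omega_t/T})^{-1}$. In terms of the Pauli vector $\boldsymbol\sigma$ of the eigenbasis, $H_S=-\omega_t\sigma_z/2$ and $\Sigma_\mu=\mathbf e_\mu\cdot\boldsymbol\sigma$, with

$$\mathbf e_x=(\cos\theta,0,\sin\theta),\quad \mathbf e_y=(0,1,0),\quad \mathbf e_z=(-\sin\theta,0,\cos\theta).$$

Throughout, we fix arbitrary numbers $\Lambda>0$ and $\Omega\ge1$ and assume

$$0<J_0\omega_D^2\le\Lambda,\qquad 0<T\le\omega_D,\qquad \omega_t\le\Omega T,\qquad|\omega|\le\Omega T. \tag{8}$$

The constants $c,C>0$, and those implied by $O(\cdot)$, depend **only** on $\Lambda$ and $\Omega$. We use the abbreviations

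$$L=1+\ln\frac{\omega_D}{T},\quad \eta=J_0\omega_D\Delta L,\quad \Gamma=J_0\Delta^2T,\quad \lambda=J_0T^2. \tag{9}$$

The small parameter is $\eta$, and $\Gamma$ sets the scale of the linewidths. The coupling $J_0\omega_D^2$, which governs the Debye–Waller exponent $\varphi(0)$, need not be small.

## III. Results from the spectator-qubit method

Let $\gamma(\omega)=2\pi\sin^2\theta\,J(\omega)/(1-e^{-\omega/T})$. The result of Ref. [5], where $\Delta_r$ is not distinguished from $\Delta$, is

$$\begin{aligned}s^{\rm SQ}(\omega)={}&\cos^2\theta\,\frac{4\sum_\pm p_\pm\gamma(\omega\mp\omega_t)}{\omega^2+\frac14\big[\sum_{q,q'=\pm}\gamma(q\omega+q'\omega_t)\big]^2}\\&+\sin^2\theta\,\frac{4\omega_t^2\gamma(\omega)}{(\omega^2-\omega_t^2)^2+\omega^2[\gamma(\omega)+\gamma(-\omega)]^2}.\end{aligned} \tag{10}$$

It is derived without the coupling of the bath to $\sigma_z$, because the corresponding pure-dephasing rate vanishes for a cubic bath.

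This coupling nevertheless contributes at the same order as the terms that are kept. Consider a process in which the probe supplies the energy $\omega$, the TLF is excited, and the bath receives $\omega-\omega_t$. The TLF can be flipped by the bath while the probe acts through $\sigma_z$. It can also be flipped by the probe while the bath acts through $\sigma_z$. The two amplitudes add in the combination

$$\frac1\omega-\frac1{\omega-\omega_t}=-\frac1\omega\,\frac{\omega_t}{\omega-\omega_t}. \tag{11}$$

Equation (10) contains only the first amplitude. The omission preserves detailed balance, so the fluctuation–dissipation theorem cannot reveal it. In Sec. IV B 3 we confirm that the exact spectrum contains the additional factor.

## IV. Polaron Langevin method

We write the spectrum exactly as a quadratic form in which a response vector carries the sharp peaks and a force spectrum varies smoothly. The two factors can then be approximated separately without losing relative accuracy.

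### A. Memory kernel and fluctuating force

Let $\mathbf n=(0,0,1)$, and define matrices by $A\mathbf v=\omega_t\mathbf n\times\mathbf v$ and $R_\mu\mathbf v=\mathbf e_\mu\times\mathbf v$. The Heisenberg equation is $\dot{\boldsymbol\sigma}=-A\boldsymbol\sigma+\mathbf F$, with

$$\mathbf F=i[V,\boldsymbol\sigma]=\boldsymbol\sigma\times(\xi_x\mathbf e_x+\xi_y\mathbf e_y).$$

For sufficiently small $\eta$, Appendix B constructs an integrable vector $\mathbf K_0(\tau)$ and matrix $K(\tau)$ such that

$$\mathbf f(t)=\mathbf F(t)-\int_0^\infty d\tau\,\big[\mathbf K_0(\tau)-K(\tau)\boldsymbol\sigma(t-\tau)\big] \tag{12}$$

has zero mean and an integrable correlation matrix $\langle f_j(t)f_k^\dagger(0)\rangle$. We call its Fourier transform $D(\omega)$, and set

$$\hat K(\omega)=\int_0^\infty d\tau\,e^{i\omega\tau}K(\tau),\qquad M(\omega)=-i\omega+A+\hat K(\omega).$$

By the Heisenberg equation and Eq. (12), the spectral measure $d\mathsf S$ of $\boldsymbol\sigma-\langle\boldsymbol\sigma\rangle$ satisfies $M\,d\mathsf S\,M^\dagger=D\,d\omega$. Appendix D shows that $M$ is invertible in the range (8). The spectrum therefore has a continuous density there, given exactly by

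$$s(\omega)=\mathbf rD\mathbf r^\dagger,\qquad \mathbf r=\mathbf e_z^{\mathsf T}M^{-1}. \tag{13}$$

Appendices B and C bound all orders of perturbation theory in $V$, with the result

$$\hat K=\hat K_2+\Delta_3R_x+O(\eta\Gamma),\qquad D=D_0+O(\eta\Gamma). \tag{14}$$

Here $D_0$ is the spectrum of $\mathbf F$ evaluated with the dynamics and thermal state of $H_S+H_B$. The second-order kernel is

$$K_2(\tau)=-\sum_{\mu=x,y}{\rm Re}\,c_\mu(\tau)\;R_\mu e^{-A\tau}R_\mu. \tag{15}$$

The third order shifts the tunneling amplitude by

$$\Delta_3=-\frac{\Delta_r^3}{4}\,{\rm Re}\int_0^\infty\!du\int_0^\infty\!dv\,\Big[e^{\varphi(u)+\varphi(v)-\varphi(u+v)}-e^{\varphi(u)}-e^{\varphi(v)}-e^{-\varphi(u+v)}+2\Big]. \tag{16}$$

We keep this shift because its bound, $\Delta_3=O(\Gamma)$, is of the order of a linewidth.

### B. Noise spectral density of a single TLF

#### 1. Closed form

Inverting $M$ (Appendix D) gives

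$$\mathbf r=i\,\mathbf o^{\mathsf T}+O(\eta|\mathbf o|),\qquad \mathbf o=(-P\sin\theta,\;-iQ\sin\theta,\;\ell_0\cos\theta), \tag{17}$$

where $P=(\ell_++\ell_-)/2$, $Q=(\ell_+-\ell_-)/2$, and

$$\ell_0=\frac1{\omega+i\gamma_1},\qquad \ell_\pm=\frac1{\omega\mp\tilde\omega_t+i\gamma_2}. \tag{18}$$

The rates and the resonance frequency are

$$\begin{aligned}\gamma_1&=\tfrac14\sum_\pm\big[G_y(\pm\omega_t)+\cos^2\theta\,G_x(\pm\omega_t)\big],\\ \gamma_2&=\tfrac12\gamma_1+\tfrac12\sin^2\theta\,G_x(0),\\ \tilde\omega_t&=\omega_t+\Delta_3\sin\theta+\tfrac12\int_0^\infty d\tau\,\sin(\omega_t\tau)\,{\rm Re}\big[c_y(\tau)+\cos^2\theta\,c_x(\tau)\big].\end{aligned} \tag{19}$$

Multiphonon rates of this type are familiar from polaron perturbation theory [14].

Our approximation is $s^{\rm P}=\mathbf o^{\mathsf T}D_0\mathbf o^*$, the free spectrum of $\mathbf o\cdot\mathbf F=\sum_\mu\xi_\mu\,\boldsymbol\sigma\cdot(\mathbf e_\mu\times\mathbf o)$. The two vectors involved are

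$$\begin{aligned}\mathbf e_y\times\mathbf o&=(\ell_0\cos\theta,\;0,\;P\sin\theta),\\ \mathbf e_x\times\mathbf o&=(iQ\sin^2\theta,\;-P\sin^2\theta-\ell_0\cos^2\theta,\;-iQ\sin\theta\cos\theta).\end{aligned}$$

For any complex vector $\mathbf a$, the free correlation of $\mathbf a\cdot\boldsymbol\sigma(t)$ with its adjoint at time zero is $|a_z|^2+\sum_\pm p_\pm|a_x\mp ia_y|^2e^{\mp i\omega_tt}$. Hence

$$\boxed{\begin{aligned}s^{\rm P}(\omega)={}&\cos^2\theta\,|\ell_0|^2\sum_\pm p_\pm G_y(\omega\mp\omega_t)+\sin^2\theta\,|P|^2G_y(\omega)\\&+\sum_\pm p_\pm\big|\ell_0\cos^2\theta+\ell_\pm\sin^2\theta\big|^2G_x(\omega\mp\omega_t)\\&+\sin^2\theta\cos^2\theta\,|Q|^2G_x(\omega).\end{aligned}} \tag{20}$$

Every term is nonnegative. Under $\omega\to-\omega$ we have $\ell_0\to-\ell_0^*$ and $\ell_\pm\to-\ell_\mp^*$. In addition, $p_\pm G_\mu(-\omega\mp\omega_t)=e^{-\omega/T}p_\mp G_\mu(\omega\pm\omega_t)$. It follows that $s^{\rm P}(-\omega)=e^{-\omega/T}s^{\rm P}(\omega)$, which is the fluctuation–dissipation theorem.

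#### 2. Error bound

Appendix A shows that $c\Gamma\le G_y\le C\Gamma$ and $c\lambda\Gamma\le G_x\le C\lambda\Gamma$ at all arguments occurring in Eq. (20). Since $\lambda\le\Lambda$, we have $D_0=O(\Gamma)$. Equations (13), (14), (17), and (20) then give

$$|s-s^{\rm P}|\le C\eta\,\Gamma|\mathbf o|^2,\qquad s^{\rm P}\ge c\,\Gamma\big(|\mathbf e_y\times\mathbf o|^2+\lambda|\mathbf e_x\times\mathbf o|^2\big). \tag{21}$$

It remains to compare the two right-hand sides. The inequality $|\mathbf e_x\times\mathbf o|^2+|\mathbf e_y\times\mathbf o|^2\ge|\mathbf o|^2$ always yields $\Gamma|\mathbf o|^2\le Cs^{\rm P}/\lambda$. Sharper bounds follow from

$$|\mathbf o|^2=|\mathbf e_y\times\mathbf o|^2+|Q|^2\sin^2\theta,\qquad P=\frac{\omega+i\gamma_2}{\tilde\omega_t}\,Q,$$

together with $\tilde\omega_t=\omega_t[1+O(\eta)]$ (Appendix D). For $|\omega|\ge\omega_t/2$, we have $|Q|\le C|P|$, and thus $\Gamma|\mathbf o|^2\le Cs^{\rm P}$. For $|\omega|<\omega_t/2$, we have $|Q|\le C/\omega_t$, while $\gamma_2\ge\gamma_1/2$ implies

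$$|\mathbf e_y\times\mathbf o|^2\ge2|\ell_0P|\sin\theta\cos\theta\ge\frac{|Q|}{\tilde\omega_t}\sin\theta\cos\theta.$$

Therefore $|Q|^2\sin^2\theta\le C\tan\theta\,|\mathbf e_y\times\mathbf o|^2$ in this range. This proves our main result.

*For every $\Lambda$ and $\Omega$ there are constants $\eta_0>0$ and $C$ such that, under conditions (8) and for $\eta\le\eta_0$, the exact spectrum of the model (1) satisfies*

$$\boxed{\left|\frac{s(\omega)}{s^{\rm P}(\omega)}-1\right|\le C\eta\times\begin{cases}1,&|\omega|\ge\omega_t/2,\\ \min(1+\tan\theta,\;1/\lambda),&|\omega|<\omega_t/2.\end{cases}} \tag{22}$$

In particular, the relative error is $O(\eta)$ over the entire frequency window for every TLF with $\varepsilon\ge\Delta_r$. The parameter $\eta$ vanishes in three separate limits:

(1) Weak coupling, $J_0\to0$.

(2) Weak tunneling, $\Delta\to0$, at any fixed coupling. Here the relative error vanishes uniformly in the bias, including $\varepsilon=0$.

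(3) Low temperature, $T\to0$ with $\omega_t\le\Omega T$, at any fixed coupling. Here $\eta=O(LT/\omega_D)$, even when $\Delta_r$, $\varepsilon$, and $T$ are comparable.

Below resonance, $\Gamma|Q|^2\sin^2\theta\le CJ_0T\sin^4\theta$. For the ensemble average we will therefore also use the bound

$$\Gamma|\mathbf o|^2\le C\big(\Gamma|\mathbf e_y\times\mathbf o|^2+J_0T\sin^4\theta\big), \tag{23}$$

which holds throughout the window.

#### 3. One-phonon limit

For $\lambda\ll1$, we may drop $G_x$ from the numerators of Eq. (20) and replace $G_y$ there by $\Delta_r^2\tilde\varphi(\omega)=4\omega_t^2\gamma(\omega)/\omega^2$. This gives

$$s^{(1)}(\omega)=\frac{4\cos^2\theta}{\omega^2+\gamma_1^2}\sum_\pm p_\pm\gamma(\omega\mp\omega_t)\Big(\frac{\omega_t}{\omega\mp\omega_t}\Big)^2+4\omega_t^2\gamma(\omega)\sin^2\theta\,\frac{|P|^2}{\omega^2}. \tag{24}$$

By Eqs. (21) and (A3), $|s-s^{(1)}|\le C(\eta+\lambda)\Gamma|\mathbf o|^2$.

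Now let $J_0\to0$ at a fixed frequency $\omega\ne0,\pm\omega_t$. The second terms of Eqs. (10) and (24) agree to leading order. The first terms differ by the factors $\omega_t^2/(\omega\mp\omega_t)^2$ anticipated in Eq. (11).

For small $\theta$, the first terms dominate. Taking $J_0\to0$ and then $\theta\to0$, the ratio $s^{\rm SQ}/s$ is at least $(\omega/\omega_t-1)^2$ for $\omega>\omega_t$. At $\omega=4\omega_t$, for example, Eq. (10) overestimates the noise by a factor of at least nine in this limit.

## V. Charge-noise spectral density of a TLF ensemble

The charge noise of independent TLFs is proportional to the sum of their spectra. We use the distributions of Refs. [3–5], which are uniform ($\alpha=0$) or linear ($\alpha=1$) in the bias and log-uniform in the tunneling amplitude. Since $d\Delta/\Delta=d\Delta_r/\Delta_r$, dressing preserves their form. We include all TLFs with $\omega_t\le\Omega T$ and need no lower cutoff on $\Delta_r$:

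$$S(\omega)=n_\alpha\iint d\varepsilon\,d\Delta_r\,\frac{\varepsilon^\alpha}{\Delta_r}\,s(\omega)=n_\alpha\int_0^{\Omega T}\!d\omega_t\,\omega_t^\alpha\int_0^{\pi/2}\!d\theta\,\frac{\cos^\alpha\theta}{\sin\theta}\,s(\omega). \tag{25}$$

Conditions (8) imply $\omega_D/T\le(\Lambda/\lambda)^{1/2}$. For small $\lambda$, every TLF in the ensemble thus has $\eta=O(\lambda^{1/2}|\ln\lambda|)$, so $\lambda=J_0T^2$ is the only parameter that must be small.

### A. Spectrum at positive frequencies

Appendix E shows that, uniformly for $0<\omega\le\Omega T/2$,

$$S=(S_{\rm rel}+S_{\rm res})\Big[1+O\big(\lambda^{1/2}|\ln\lambda|+\lambda^{1/(2+\alpha)}\big)\Big]. \tag{26}$$

With $\gamma_M=2\pi J(\omega_t)\coth(\omega_t/2T)$, the two contributions are

$$S_{\rm rel}(\omega)=n_\alpha\int_0^{\Omega T}\frac{d\omega_t\,\omega_t^\alpha}{\cosh^2(\omega_t/2T)}\int_0^1du\,\frac{\gamma_M(1-u)^{(1+\alpha)/2}}{\omega^2+\gamma_M^2u^2}, \tag{27}$$

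$$S_{\rm res}(\omega)=\frac{2\pi n_\alpha}{1+\alpha}\,\frac{\omega^\alpha}{1+e^{-\omega/T}}. \tag{28}$$

These are the relaxational and resonant terms of the standard tunneling model [3–5,16]. Equation (26) proves that their sum describes the exact spectrum with a small relative error, including where the two terms meet. In particular, it establishes the $1/f$ to $1/f^2$ crossover at $\omega\sim J_0T^3$, which Ref. [5] extracted from an integral of the form (27). The interference factor of Eq. (24) affects only the error term, so the qualitative ensemble picture of Ref. [5] survives.

The error bound is strong enough to locate the intermediate minimum observed numerically in Ref. [5]. For $\omega\gg\lambda T$,

$$S_{\rm rel}=\frac{8\pi n_\alpha I_\alpha J_0T^{4+\alpha}}{(3+\alpha)\,\omega^2}\Big[1+O\Big(\frac{\lambda^2T^2}{\omega^2}\Big)\Big],\qquad I_\alpha=\int_0^\Omega dy\,\frac{y^{3+\alpha}e^{-y^2T^2/2\omega_D^2}}{\sinh y}.$$

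We define

$$\omega_{\min}=\Big(\frac{32I_\alpha}{3+\alpha}\,J_0T^5\Big)^{1/3} \tag{29}$$

and expand Eq. (28) in $\omega/T$. As $\lambda\to0$, uniformly for $y$ in compact subsets of $(0,\infty)$,

$$S(y\,\omega_{\min})=\pi n_\alpha T^\alpha\Big\{\delta_{\alpha0}+\frac{\omega_{\min}}T\Big[\frac y2+\frac1{4y^2}+o(1)\Big]\Big\}. \tag{30}$$

For $\alpha=0$, this step uses the fact that the error in Eq. (26) is $o(\lambda^{1/3})$.

The function $y/2+1/(4y^2)$ has its unique minimum, $3/4$, at $y=1$. To leading order, the exact spectrum therefore has a minimum at $\omega_{\min}$. For $T\ll\omega_D$, this frequency scales as $T^{5/3}$ for both distributions. For large $\Omega$ and $\omega_D/T$, the ratio $\omega_{\min}^3/(J_0T^5)$ approaches $4\pi^4/3$ for $\alpha=0$ and $372\,\zeta(5)$ for $\alpha=1$.

### B. Spectrum at negative frequencies

The exact relation $S(-\omega)=e^{-\omega/T}S(\omega)$ carries Eq. (26) to negative frequencies with the same relative error. At fixed $\omega/T>0$ and $\lambda\to0$,

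$$S(-\omega)=\frac{2\pi n_\alpha}{1+\alpha}\,\frac{\omega^\alpha}{e^{\omega/T}+1}\,[1+o(1)].$$

The leading term is monotonic for $\alpha=0$. For $\alpha=1$ and $\Omega\ge3$, it has a maximum inside the window where $(\omega/T-1)e^{\omega/T}=1$, that is, at $\omega\approx1.28\,T$.

## VI. Conclusions

We have derived a closed-form TLF spectrum that includes longitudinal coupling and phonon dressing and obeys the fluctuation–dissipation theorem. Its pointwise relative error is bounded by Eq. (22). It corrects the spectator-qubit formula at leading order and yields controlled ensemble predictions, including the position and depth of the spectral minimum.

The result has three limitations. First, the bound is weaker for nearly symmetric TLFs below resonance, where one-phonon processes are suppressed. Second, it is not uniform in $\Omega$, so it does not cover $T\to0$ for an ensemble with a fixed upper energy cutoff. Third, we have not optimized the constants, which grow exponentially with $\Lambda$ and $\Omega$. For the parameters of Ref. [5], $J_0\omega_D^2\approx180$, and Eq. (22) is then an asymptotic statement that supplies no useful numerical error bar.

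## Appendix A: Estimates for the bath correlation function

We set $T=1$ in all appendices. Define the memory time $t_B=L/\omega_D\le1$ and the weight

$$h(t)=(1+|t|/t_B)\,e^{|t|},$$

which satisfies $h(t+t')\le h(t)h(t')$.

The inverse Fourier transform of $\omega/(1-e^{-\omega})$ is $-\pi/(2\sinh^2\pi z)$ for $-1<{\rm Im}\,z<0$. The convolution theorem thus gives, for any $0<\tau'<1$,

$$\varphi(z)=-\frac{4\pi^2J_0\omega_D}{\sqrt{2\pi}}\int_{\mathbb R-i\tau'}dz'\,\frac{e^{-\omega_D^2(z-z')^2/2}}{\sinh^2\pi z'}. \tag{A1}$$

For $z=t-i\tau$ with $0\le\tau\le1$, choose $\tau'$ as the point of $[1/(2\omega_D),\,1-1/(2\omega_D)]$ nearest to $\tau$. The modulus of the Gaussian then exceeds that of the real Gaussian by at most a factor $e^{1/8}$. The average of $h$ over the normalized real Gaussian is $O(1)$.

Since $|\sinh\pi(t'-i\tau')|^2=\sinh^2\pi t'+\sin^2\pi\tau'$, it suffices to bound

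$$\frac{h(t')}{\sinh^2\pi t'+\sin^2\pi\tau'},\qquad\sin\pi\tau'\ge\frac1{\omega_D}.$$

Its integral over $t'$ is $O(\omega_D+L/t_B)=O(\omega_D)$. Its supremum over $t'$ is $O(1/\sin^2\pi\tau'+1/(t_B\sin\pi\tau'))$, whose integral over $\tau$ is also $O(\omega_D)$. At $\tau=1/2$, the denominator is $\cosh^2\pi t'$. Consequently,

$$\begin{gathered}\sup_\tau\int dt\,h(t)|\varphi(t-i\tau)|+\sup_t\int_0^1d\tau\,h(t)|\varphi(t-i\tau)|=O(J_0\omega_D),\\ \int dt\,|\varphi(t-i/2)|=O(J_0).\end{gathered} \tag{A2}$$

Equation (A1) also shows that $\varphi$ decays exponentially in $|t|$, uniformly in the strip.

From $\omega\coth(\omega/2)\le\omega+2$ for $\omega>0$ we obtain $\varphi(0)\le15\Lambda$. Hence $\Delta=O(\Delta_r)=O(1)$.

The function $e^{-\omega/2}\tilde\varphi(\omega)$ is at most $8\pi J_0$, and its integral with measure $d\omega/2\pi$ is at most $4\pi^2J_0$. The Fourier transform of $\varphi^m$ therefore lies between $0$ and $8\pi J_0(4\pi^2J_0)^{m-1}e^{\omega/2}$. Moreover, $\tilde\varphi\ge cJ_0$ for $|\omega|\le2\Omega+1$. Expanding Eq. (7), and using $\lambda=J_0\le\Lambda$, we find for $|\omega|\le2\Omega$

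$$G_y=\Delta_r^2\tilde\varphi+O(\lambda\Gamma),\qquad c\Gamma\le \Delta_r^2\tilde\varphi\le G_y\le C\Gamma,\qquad c\lambda\Gamma\le G_x\le C\lambda\Gamma. \tag{A3}$$

Finally, set $x=J_0\omega_D\Delta\le\eta$ and $b=x\Delta$. The definitions give

$$bt_B=\Gamma L,\qquad bx=O(\Gamma),\qquad \Gamma L^2\le\eta\Delta=O(\eta\,\omega_t\sin\theta), \tag{A4}$$

$$bxt_B,\quad b^2t_B,\quad bx^2,\quad \Gamma x,\quad \Gamma b\;=\;O(\eta\Gamma). \tag{A5}$$

## Appendix B: Derivation of Eq. (12) from a cluster expansion

We use the irreducible blocks of real-time diagrammatics [17] and bound them by standard polymer methods [18,19]. A polymer expansion was used to prove weak-coupling return to equilibrium in Ref. [20].

### 1. Clusters

The transformed tunneling term is $-(\Delta/2)\sum_{q=\pm}\Sigma_qe^{-iq\Phi}$, with $\Sigma_\pm=(\Sigma_x\pm i\Sigma_y)/2$. Because it is bounded, the thermal state exists for a continuum bath, and its correlation functions are given by an absolutely convergent Dyson series in this term [21].

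We use a contour with two real branches from $-t_0$ to the latest time $t$, and an imaginary segment of length 1 at $-t_0$. Vertices on the imaginary segment are assigned the time $-t_0$.

The bath average of a product of vertices is $\exp(-\frac12\sum_{jk}q_jq_k\varphi_{jk})$, where $\varphi_{jk}$ is $\varphi$ at the contour-ordered time difference. Hölder's inequality for traces, applied mode by mode, bounds its modulus by 1 for all real $q_j$. The matrix ${\rm Re}\,\varphi_{jk}$ is therefore positive semidefinite.

We expand each bath average into products of cumulants. The tree formula [18] states that a cumulant equals

$$\sum_{\mathcal T}\prod_{jk\in\mathcal T}(-q_jq_k\varphi_{jk})\int d\mu_{\mathcal T}(U)\,\exp\Big(-\tfrac12\sum_{jk}U_{jk}q_jq_k\varphi_{jk}\Big).$$

Here $\mathcal T$ runs over trees on its vertices, and $\mu_{\mathcal T}$ is a probability measure on real positive semidefinite matrices with unit diagonal. By the Schur product theorem, the exponential has modulus at most 1. The cumulant is thus bounded by $\sum_{\mathcal T}\prod_{jk\in\mathcal T}|\varphi_{jk}|$.

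Single-vertex cumulants equal $e^{-\varphi(0)/2}$. Summing them turns the TLF propagators into those of $H_S$, which preserve the trace norm on the real branches.

We call a cumulant with $m\ge2$ vertices a *cluster* $X$. Its weight $w(X)$ is its modulus times $(\Delta/2)^m$. Its *span* is the smallest time interval containing its vertices, and $|X|$ is the length of the span. Sums over clusters include all times, branches, and signs $q$.

The length $|X|$ is at most the sum of the edge lengths of any tree on $X$. We fix one vertex and integrate over the others from the leaves inward, using Eq. (A2). There are $(m+1)^{m-1}\le e^mm!$ trees on $m+1$ vertices, and the factorial is canceled by that of the Dyson series. The clusters with one fixed and $m$ further vertices therefore obey

$$\sum_Xw(X)\,h(|X|)\le\Delta\,(Cx)^m. \tag{B1}$$

For small $x$, the sum over $m\ge1$ is $O(b)$. The expansion in sets of clusters is then absolutely convergent on any finite contour and may be regrouped.

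Consider first the imaginary segment alone. Nonempty sets of clusters have total weight at most $e^{O(b)}-1$, and the propagators contribute at most $e^{\omega_t/2}\le{\rm Tr}\,e^{-H_S}$. The exact reduced state $\rho$ of the TLF thus satisfies

$$\rho=\rho_0+O(b),\qquad\rho_0=e^{-H_S}/{\rm Tr}\,e^{-H_S}. \tag{B2}$$

### 2. Blocks

A *block* is a set of clusters whose spans have a connected union. By Eq. (B1), the real-time clusters whose spans meet an interval $I$ satisfy

$$\sum_Xw(X)e^{|X|}\le Cb(|I|+t_B),$$

because the earliest vertex of $X$ ranges over an interval of length $|I|+|X|$.

Let $N_m(I)$ be the sum of $\prod_Xw(X)e^{|X|/2}$ over all sets of real-time clusters, including the empty set, in which each cluster is linked to $I$ by at most $m$ overlaps. Then $N_0=1$. Assigning each cluster to one that meets $I$ directly gives

$$N_{m+1}(I)\le\exp\Big[\sum_{X\text{ meets }I}w(X)e^{|X|/2}N_m({\rm span}\,X)\Big].$$

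If $\kappa=2Cb\le1/2$, induction yields

$$N_m(I)\le e^{\kappa(|I|+t_B)}\quad\text{for all }m. \tag{B3}$$

Clusters touching the imaginary segment have $\sum w(X)e^{|X|}=O(b)$. Including them gives the same bound with $t_B$ replaced by 1 and a larger $C$.

An insertion of $F_j$ is a tunneling vertex of at most twice the usual norm, with its bath mean subtracted. It must therefore belong to a cluster. Consider the blocks whose latest vertex is $F_j(t)$. We apply Eq. (B3) to the span of the cluster $X$ containing this vertex, and sum over $X$ with Eq. (B1). This gives:

(i) Real-time blocks have total weight $O(b)$. Weighted by their length, their total is $O(bt_B)$.

(ii) Those with more than one cluster contribute $O(b^2t_B)$ to either sum, since they carry the factor $e^{\kappa(|X|+t_B)}-1$.

(iii) Single clusters with two, three, and more vertices contribute $O(b)$, $O(bx)$, and $O(bx^2)$. Weighting by length adds a factor $t_B$.

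(iv) Blocks reaching the imaginary segment contribute $O(e^{-(t+t_0)/2})$.

The same bounds hold if a second insertion $F_k$ is present and its time is integrated. This amounts to marking one of $m$ vertices, and the factor $m\le2^m$ is absorbed by doubling $\Delta$ in the weights.

### 3. Force correlations

A real-time block of length $\tau$ ending in $\mathbf F(t)$, followed by the trace, is a linear functional of the TLF matrix $\varrho$ at time $t-\tau$. We write the sum of all such blocks as

$$d\tau\,\big[\mathbf K_0(\tau)\,{\rm Tr}\,\varrho-K(\tau)\,{\rm Tr}(\boldsymbol\sigma\varrho)\big].$$

This defines the kernels in Eq. (12). By (i), their $L^1$ norms are $O(b)$ and their first absolute moments are $O(bt_B)$.

Now consider $\langle\mathbf F(t)Y(0)\rangle$ for $t>0$ and $Y=\sigma_k$ or $F_k$. In each diagram, we single out the maximal block containing $\mathbf F(t)$. All other clusters lie before its starting time $t-\tau$ and are otherwise unrestricted. They therefore sum to the exact reduced matrix at that time.

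If $\tau>t$, this matrix is $\rho$, and the insertion $Y$ lies within the block. We call the sum of these terms $\mathbf B^Y(t)$. If $\tau<t$, the matrix has trace $\langle Y\rangle$ and Pauli components $\langle\boldsymbol\sigma(t-\tau)Y(0)\rangle$. The exact correlation does not depend on $t_0$, so by (iv) we may let $t_0\to\infty$. For almost every $t>0$,

$$\langle\mathbf F(t)Y(0)\rangle=\mathbf B^Y(t)+\int_0^td\tau\,\big\langle[\mathbf K_0(\tau)-K(\tau)\boldsymbol\sigma(t-\tau)]\,Y(0)\big\rangle. \tag{B4}$$

The same argument without $Y$ gives $\langle\mathbf f\rangle=0$ and $\langle\mathbf F\rangle=O(b)$. Equation (B4) also gives $\langle\mathbf F(t)\sigma_k(0)\rangle=O(b)$ for $t>0$.

Subtracting the memory term of Eq. (12), we find

$$\langle\mathbf f(t)Y(0)\rangle=\mathbf B^Y(t)-\int_t^\infty d\tau\,\big\langle[\mathbf K_0(\tau)-K(\tau)\boldsymbol\sigma(t-\tau)]\,Y(0)\big\rangle.$$

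Let $\|\cdot\|_1$ denote the $L^1$ norm over $t>0$. For $Y=\sigma_k$, both terms have norm $O(bt_B)$ by (i). For $Y=F_k$, the integral contains $\langle F_k\rangle$ and $\langle F_k(0)\boldsymbol\sigma(t-\tau)\rangle^*$ with $t-\tau<0$. Both are $O(b)$, so the integral has norm $O(b^2t_B)$.

Since $\langle\mathbf f\rangle=0$,

$$\langle f_j(t)f_k^\dagger(0)\rangle=\langle f_j(t)F_k(0)\rangle+\sum_l\int_0^\infty d\tau\,K_{kl}^*(\tau)\,\langle f_j(t+\tau)\sigma_l(0)\rangle.$$

The last term also has norm $O(b^2t_B)$. Hence

$$\big\|\langle f_j(t)f_k^\dagger(0)\rangle-B_j^{F_k}(t)\big\|_1=O(b^2t_B). \tag{B5}$$

The function $B_j^{F_k}$ is integrable by (i) with a marked vertex. Negative times follow by Hermitian conjugation, so the force correlation is integrable.

## Appendix C: Derivation of the kernel and force spectrum in Eq. (14)

By (ii), (iii), and Eqs. (A5) and (B5), only single clusters with two or three vertices need to be kept in $\hat K$ and $D$. All other terms are $O(\eta\Gamma)$.

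We say that a block is *frozen* when its TLF propagators and Fourier phase are replaced by 1. Since $\omega$ and $\omega_t$ are $O(1)$, the error of freezing is of the order of the length-weighted sum.

### 1. Two vertices

The two-vertex block for $\mathbf v\cdot\mathbf F(\tau)$ is the bath average of $i[V(0),\mathbf v\cdot\mathbf F(\tau)]$ under free evolution. With $\mathbf a_\mu=e^{A\tau}R_\mu\mathbf v$, this equals

$$\sum_\mu\big[{\rm Re}\,c_\mu(\tau)\;\boldsymbol\sigma\cdot R_\mu\mathbf a_\mu-{\rm Im}\,c_\mu(\tau)\;\mathbf e_\mu\cdot\mathbf a_\mu\big],$$

which gives Eq. (15). We have $\int_0^\infty{\rm Re}\,c_\mu\,d\tau=G_\mu(0)/2=O(\Gamma)$ and $\int_0^\infty\tau|c_\mu|\,d\tau=O(bt_B)$. Therefore

$$\hat K_2(\omega)=O(\Gamma L),\qquad\partial_\omega\hat K_2(\omega)=O(\Gamma L). \tag{C1}$$

The two-vertex contribution to $D$ is $D_0$ when the block acts on $\rho_0$. In the part acting on $\rho-\rho_0$, freezing costs $O(b^2t_B)$ by Eq. (B2). The frozen positive-time contribution is

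$$\sum_\mu\Big(\int_0^\infty c_\mu\,d\tau\Big)\,{\rm Tr}\big[(\boldsymbol\sigma\times\mathbf e_\mu)_j(\boldsymbol\sigma\times\mathbf e_\mu)_k(\rho-\rho_0)\big].$$

The traces form Hermitian matrices in $j,k$. Adding negative times thus replaces each integral by $G_\mu(0)$, and the result is $O(\Gamma b)$. Both corrections are $O(\eta\Gamma)$.

### 2. Three vertices

Freezing these blocks costs $O(bxt_B)=O(\eta\Gamma)$. In the frozen blocks, only the bath fields depend on time. For any choice of their components,

$$\int du\,\Big|\int_{-\infty}^\infty dt\,\langle\xi(t)\xi(u)\xi(0)\rangle_B\Big|=O(\Gamma x). \tag{C2}$$

To prove this, we shift $t\to t-i/2$, which is allowed by analyticity and decay in the strip. The fields have zero mean, so the average is a cumulant and obeys the tree bound. Every tree has two edges, at least one of which meets the shifted vertex. By Eq. (A2), the integral is $O(\Delta^3\cdot J_0\cdot J_0\omega_D)=O(\Gamma x)$. If $\xi(t)$ stands on the far right, the shift $t\to t+i/2$ gives the same bound.

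The frozen contribution to $D_{jk}$, including negative times, is

$$i\int_0^\infty du\int_{-\infty}^\infty dt\,\Big\langle[V(t-u),F_j(t)]\,F_k(0)+F_j(t)\,[V(-u),F_k(0)]\Big\rangle,$$

where the average is taken in the product of $\rho$ and the free bath state. In each term, an outermost field is integrated over all times relative to the other two. Equation (C2) bounds the result by $O(\Gamma x)$. This proves the second part of Eq. (14).

The frozen contribution to $\int d\tau\,(\mathbf K_0-K\boldsymbol\sigma)$ is $\mathcal L(\boldsymbol\sigma)$, where

$$\mathcal L(Y)=-i\int_{t_3<t_2<t_1=0}dt_2\,dt_3\,\big\langle[V_3,[V_2,[V_1,Y]]]\big\rangle_B,\qquad V_j=V(t_j).$$

The terms $V_3V_2YV_1$, $V_3V_1YV_2$, and $V_2V_1YV_3$ have the same sign. By time-translation invariance, their integrals combine into

$$\int_{-\infty}^0du\int_{-\infty}^\infty dt\,\langle V(u)V(0)\,Y\,V(t)\rangle_B=O(\Gamma x).$$

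The three terms with two factors on the right are bounded in the same way. With $W=\int dt_2\,dt_3\,\langle V_1V_2V_3\rangle_B$, we are left with

$$\mathcal L(Y)=-i(W^\dagger Y-YW)+O(\Gamma x).$$

Since $\mathcal L(1)=0$, we have $W-W^\dagger=O(\Gamma x)$.

Only averages with an even number of factors $\xi_y$ survive in $W$. Multiplying the Pauli matrices gives

$$W=-\frac{\Sigma_x}8\int_{t_3<t_2<0}dt_2\,dt_3\,\langle\xi_+(0)\xi_-(t_2)\xi_+(t_3)\rangle_B,\qquad\xi_\pm=\Delta e^{\pm i\Phi}-\Delta_r.$$

With $u=-t_2$ and $v=t_2-t_3$, the average equals $\Delta_r^3$ times the bracket in Eq. (16). The Hermitian part of $W$ is thus $\Delta_3\Sigma_x/2$, and $\Delta_3=O(bx)=O(\Gamma)$. It follows that $\mathcal L(\boldsymbol\sigma)=-\Delta_3R_x\boldsymbol\sigma+O(\Gamma x)$, which proves the first part of Eq. (14).

## Appendix D: Derivation of the response vector in Eq. (17)

The vectors $\mathbf v_0=\mathbf n$ and $\mathbf v_\pm=(1,\mp i,0)/\sqrt2$ satisfy $A\mathbf v_k=i\omega_k\mathbf v_k$, with $\omega_0=0$ and $\omega_\pm=\pm\omega_t$. They also obey

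$$\begin{aligned}R_y\mathbf v_0&=(1,0,0),&R_y\mathbf v_+&=-\mathbf v_0/\sqrt2,\\ R_x\mathbf v_0&=(0,-\cos\theta,0),&R_x\mathbf v_+&=i\sin\theta\,\mathbf v_+-i\cos\theta\,\mathbf v_0/\sqrt2,\end{aligned}$$

and the complex conjugate relations for $\mathbf v_-$. Equation (15) gives

$$\mathbf v_k^\dagger\hat K_2(\omega_k)\mathbf v_k=\sum_{\mu,j}|\mathbf v_j^\dagger R_\mu\mathbf v_k|^2\int_0^\infty d\tau\,e^{i(\omega_k-\omega_j)\tau}\,{\rm Re}\,c_\mu(\tau).$$

After adding $\Delta_3\mathbf v_k^\dagger R_x\mathbf v_k$, this equals $\gamma_1$ for $k=0$ and $\gamma_2\pm i(\tilde\omega_t-\omega_t)$ for $k=\pm$, with the values in Eq. (19). By Eq. (C1), these numbers are $O(\Gamma L)$. In particular, Eq. (A4) gives $\tilde\omega_t=\omega_t[1+O(\eta)]$.

In this basis, write $M_{jk}=d_k\delta_{jk}+E_{jk}$ with $d_k=-i/\ell_k$. We have $|d_k|\ge c\Gamma$ by Eq. (A3), and $|\omega-\omega_k|\le|d_k|+C\Gamma L$. Equations (14), (C1), and (A4) then give

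$$E_{kk}=O(\Gamma L|\omega-\omega_k|+\eta\Gamma)=O(\eta|d_k|).$$

For $j\ne k$,

$$E_{jk}=O(\chi_k\Gamma L+\eta\Gamma),\qquad\chi_0=\cos\theta,\quad\chi_\pm=1.$$

The factor $\chi_0$ arises because $R_ye^{-A\tau}R_y\mathbf v_0$ is parallel to $\mathbf v_0$, while $|R_x\mathbf v_0|=\cos\theta$.

Let $\mathbf r=\sum_kr_k\mathbf v_k^\dagger$ be any row vector, and set $\mathbf z=\mathbf rM$. Then

$$r_k-\frac{z_k}{d_k}=-\sum_j\frac{r_jE_{jk}}{d_k}.$$

Let $l$ label the $\omega_k$ nearest to $\omega$. For $k\ne l$, we have $|d_k|\ge\omega_t/2-C\Gamma L\ge\omega_t/4$. Hence

$$r_k-\frac{z_k}{d_k}=O(\eta|\mathbf r|),\qquad r_k=O\Big(\frac{|\mathbf z|+\Gamma L|\mathbf r|}{\omega_t}\Big)\qquad(k\ne l).$$

We insert the second estimate into the terms proportional to $\chi_l$ in the equation for $r_l$. Using Eq. (A4),

$$\Big|r_l-\frac{z_l}{d_l}\Big|\le C\eta|\mathbf r|+C\,\frac{\chi_l\Gamma L\,(|\mathbf z|+\Gamma L|\mathbf r|)}{\omega_t|d_l|}\le C\eta\Big(|\mathbf r|+\frac{\chi_l\sin\theta\,|\mathbf z|}{|d_l|}\Big).$$

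For $\mathbf z=0$, these bounds give $|\mathbf r|\le C\eta|\mathbf r|$. Thus $M$ is invertible for small $\eta$.

For $\mathbf z=\mathbf e_z^{\mathsf T}$, we have $z_0=\cos\theta$ and $z_\pm=-\sin\theta/\sqrt2$, so that $\chi_l\sin\theta\le\sqrt2\,|z_l|$. Moreover, $\sum_k(z_k/d_k)\mathbf v_k^\dagger=i\mathbf o^{\mathsf T}$. Therefore $|\mathbf r-i\mathbf o^{\mathsf T}|\le C\eta(|\mathbf r|+|\mathbf o|)$, which implies Eq. (17).

## Appendix E: Derivation of the ensemble spectrum in Eq. (26)

We set $n_\alpha=1$ and $\bar\eta=\lambda^{1/2}|\ln\lambda|$, and take $0<\omega\le\Omega/2$. Since $s^{(1)}\ge c\Gamma|\mathbf e_y\times\mathbf o|^2$, Eqs. (23) and (24) give

$$|s-s^{(1)}|\le C\bar\eta\,\big(s^{(1)}+\lambda\sin^4\theta\big).$$

The last term is integrable in Eq. (25) and contributes $O(\lambda)$. By Eq. (A3), both $\gamma_1$ and $2\gamma_2$ equal $\gamma_M\sin^2\theta\,[1+O(\lambda)]$.

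### 1. Relaxational term

The logarithmic derivative of $\tilde\varphi$ is $O(1)$ in the relevant range. Hence

$$\sum_\pm p_\pm\Delta_r^2\tilde\varphi(\omega\mp\omega_t)=\frac{2\gamma_M\sin^2\theta}{\cosh^2(\omega_t/2)}\,[1+O(\omega)].$$

With $u=\sin^2\theta$, the first term of Eq. (24) integrates to $S_{\rm rel}[1+O(\lambda+\omega)]$.

### 2. Resonant term

The second term of Eq. (24) is $\Delta_r^2\tilde\varphi(\omega)|P|^2\sin^2\theta$, where

$$|P|^2=\frac{\omega^2+\gamma_2^2}{[(\omega+\tilde\omega_t)^2+\gamma_2^2]\,[(\omega-\tilde\omega_t)^2+\gamma_2^2]}.$$

Outside the range $\omega/2\le\omega_t\le2\omega$, we have $|P|=O(1/\omega_t)$. The term is then $O(\lambda\sin^4\theta)$ and contributes $O(\lambda)$ to $S$.

Inside this range, we integrate over $y=\tilde\omega_t$ at fixed $\theta$. Since $c_\mu\propto\omega_t^2$ and $\Delta_3\propto\omega_t^3$, Eq. (19) gives

$$dy/d\omega_t=1+O(\Gamma L+\Gamma/\omega_t)=1+O(\bar\eta).$$

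Let $\gamma_*=\omega^2\sin^2\theta\,\tilde\varphi(\omega)(1+e^{-\omega})/8=O(\lambda\omega^2)$. Including the factor $\omega_t^\alpha$ and the Jacobian, the integrand is

$$\frac{\omega^\alpha\sin^2\theta}{1+e^{-\omega}}\;\frac{2\gamma_*}{(y-\omega)^2+\gamma_*^2}\,\Big[1+O\Big(\bar\eta+\frac{|y-\omega|}{\omega}\Big)\Big].$$

The Lorentzian integrates to $2\pi$. Its missing tails and the last correction give a relative error $O[(\gamma_*/\omega)\ln(\omega/\gamma_*)]=O(\bar\eta)$. The angular integral $\int_0^{\pi/2}\cos^\alpha\theta\sin\theta\,d\theta=1/(1+\alpha)$ then yields $S_{\rm res}[1+O(\bar\eta)]$.

### 3. Relative size of the errors

We have shown that

$$S=(S_{\rm rel}+S_{\rm res})[1+O(\bar\eta)]+O(\omega S_{\rm rel}+\lambda).$$

Equations (27) and (28) imply

$$\frac{c\lambda}{\omega^2+\lambda^2}\le S_{\rm rel}\le\frac{C\lambda}{\omega^2},\qquad S_{\rm res}\ge c\,\omega^\alpha.$$

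Set $\omega_c=\lambda^{1/(2+\alpha)}$. For $\omega\le\omega_c$, we have $\omega S_{\rm rel}+\lambda\le C\omega_cS_{\rm rel}$. For $\omega\ge\omega_c$, we have $\omega S_{\rm rel}+\lambda\le C\lambda/\omega\le C\omega_cS_{\rm res}$. This proves Eq. (26).

## References

[1] C. Müller, J. H. Cole, and J. Lisenfeld, Rep. Prog. Phys. **82**, 124501 (2019).

[2] A. A. Clerk, M. H. Devoret, S. M. Girvin, F. Marquardt, and R. J. Schoelkopf, Rev. Mod. Phys. **82**, 1155 (2010).

[3] A. Shnirman, G. Schön, I. Martin, and Y. Makhlin, Phys. Rev. Lett. **94**, 127002 (2005).

[4] M. Constantin, C. C. Yu, and J. M. Martinis, Phys. Rev. B **79**, 094520 (2009).

[5] X. You, A. A. Clerk, and J. Koch, Phys. Rev. Research **3**, 013045 (2021); arXiv:2005.03591.

[6] S. Khan, B. K. Agarwalla, and S. Jain, New J. Phys. **26**, 123011 (2024); S. Khan, L. S. Rathore, and S. Jain, arXiv:2401.16488.

[7] M. Bundgaard-Nielsen and J. Iles-Smith, arXiv:2604.13541.

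[8] M. Merkli, Ann. Phys. **412**, 167996 (2020).

[9] J. Agerskov and F. Nathan, arXiv:2603.04504.

[10] J.-H. Pei and J.-F. Chen, arXiv:2611.24911.

[11] M. Könenberg, M. Merkli, and H. Song, arXiv:1403.3634.

[12] M. Könenberg and M. Merkli, arXiv:1503.02972.

[13] A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg, and W. Zwerger, Rev. Mod. Phys. **59**, 1 (1987).

[14] A. Würger, Phys. Rev. B **57**, 347 (1998).

[15] H. Mori, Prog. Theor. Phys. **33**, 423 (1965); G. F. Efremov and A. Yu. Smirnov, Sov. Phys. JETP **53**, 547 (1981).

[16] J. Jäckle, Z. Phys. **257**, 212 (1972).

[17] H. Schoeller and G. Schön, Phys. Rev. B **50**, 18436 (1994).

[18] D. C. Brydges and T. Kennedy, J. Stat. Phys. **48**, 19 (1987); A. Abdesselam and V. Rivasseau, arXiv:hep-th/9409094.

[19] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[20] W. De Roeck and A. Kupiainen, Commun. Math. Phys. **305**, 797 (2011).

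[21] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Sec. 5.4.1.
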